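# The Markov gap with bulk matter and time dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayden, Parrikar and Sorce showed that in time-symmetric states of pure AdS$_3$ gravity, the Markov gap $S_R-I$ is at least $\log(2)\,\ell/2G_N$ for each endpoint of the entanglement wedge cross-section. We prove the same bound in time-dependent spacetimes with arbitrary classical matter obeying the weak energy condition, for any topology and any boundary regions. Besides the standard nesting and maximin properties of extremal surfaces, we assume that the wedge between the relevant surfaces contains no singularity, or is shielded from singularities by barrier slices. For two intervals we obtain the stronger inequality $I\le \frac{2c}{3}\log\sinh\frac{3S_R}{2c}$, which the vacuum saturates throughout its connected phase. We also show that the null energy condition is not sufficient. The proof rests on a comparison theorem for spacelike geodesics and on a Lorentzian curve-shortening process.

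## 1 Introduction

A bipartite density matrix $\rho_{AB}$ has a canonical purification $|\sqrt{\rho_{AB}}\rangle$ on a doubled system $AA^*BB^*$. The entropy of $AA^*$ in this state is the *reflected entropy* $S_R(A:B)$. It is never smaller than the mutual information, and the difference $S_R-I$ is called the *Markov gap* [1, 2].

In a holographic state with a three-dimensional bulk, both quantities are lengths at leading order in $G_N$. The entropy of a boundary region $X$ is $|\gamma_X|/4G_N$, where $\gamma_X$ is the shortest extremal curve homologous to $X$ [3, 4]. The reflected entropy is $2|\sigma|/4G_N$, where the *cross-section* $\sigma$ is the shortest extremal curve dividing the entanglement wedge of $AB$ into an $A$ side and a $B$ side [2]. We write $n$ for the number of endpoints of $\sigma$ on $\gamma_{AB}$. By extremality, the two curves are orthogonal at each of them.

The $A$ side is bounded by $\sigma$ and part of $\gamma_{AB}$. Following [1], we call this boundary the kinked Ryu-Takayanagi (KRT) surface $\xi_A$, and define $\xi_B$ likewise. Each has $n$ right-angled kinks, and

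$$4G_N\,(S_R-I)=\big(|\xi_A|-|\gamma_A|\big)+\big(|\xi_B|-|\gamma_B|\big).\tag{1.1}$$

Hayden, Parrikar and Sorce [1] proved that for time-symmetric states of pure gravity with AdS radius $\ell$,

$$S_R(A:B)-I(A:B)\ \ge\ \frac{\log(2)\,\ell}{2G_N}\,n+o\!\left(\frac1{G_N}\right).\tag{1.2}$$

Their proof tiles the region between $\xi_A$ and a homotopic geodesic with right-angled pentagons, so it requires all the curves to lie in one exactly hyperbolic slice. They asked whether (1.2) survives time dependence and bulk matter, and suggested the weak or the null energy condition as a hypothesis.

Our main result is a proof of (1.2), with no symmetry assumption, for solutions of $G_{ab}-g_{ab}/\ell^2=8\pi G_NT_{ab}$ whose matter obeys the weak energy condition. Equivalently, we assume

$$G_{ab}\,e^ae^b\ \ge\ -1/\ell^2\qquad\text{for every unit timelike vector }e.\tag{1.3}$$

The precise statement, including the assumption about singularities, is theorem 2. The constant is optimal, since adjacent vacuum intervals saturate (1.2) [5]. The proof also keeps track of the distances between kinks. For two intervals whose cross-section is a single segment, it gives

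$$I(A:B)\ \le\ \frac{2c}{3}\log\sinh\frac{3S_R(A:B)}{2c},\qquad c=\frac{3\ell}{2G_N}.\tag{1.4}$$

The idea is to shorten $\xi_A$ by repeatedly replacing a kink with a spacetime geodesic chord. The resulting curves need not lie on a common slice. They do remain acausal and convex toward $A$, so the focusing theorem keeps them at least as long as $\gamma_A$. Condition (1.3) guarantees that the process removes at least as much length as it would in the hyperbolic plane.

Before giving the plan of the paper, we mention related work. Since [1], the Markov gap has been computed in models with islands [6], in rotating black holes [7], and in Vaidya quenches [8, 9]. The pentagon argument has been adapted to the multi-entropy by Iizuka, Lin and Nishida [10]. To our knowledge, a general proof of (1.2) has so far been available only for hyperbolic slices.

Several of our tools are borrowed. The shortening process is a Lorentzian variant of Birkhoff's [11]; for curve shortening in flat spaces of indefinite signature, see [12]. Our local estimates are analogues of the Rauch and Toponogov theorems [13]. The semi-Riemannian comparison theorems of [14, 15] assume a curvature bound on timelike planes as well as spacelike ones, which (1.3) does not provide. We avoid this by using the fact, familiar from [16, 17], that the null energy condition gives the Jacobi operator a maximum principle.

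The plan of the paper is as follows.

In section 2, we derive the comparison estimate and define a "model length" for kinked curves.

In section 3, we treat a single kink and then prove (1.2) in general.

In section 4, we derive (1.4), weaken the hypotheses in the time-symmetric case, and give a counterexample to (1.2) that obeys the null energy condition.

In section 5, we discuss what remains open. Appendix A contains the causal arguments needed in section 3.

Spacetimes are smooth, oriented and time-oriented, with signature $(-++)$. We set $\ell=1$ except in section 4.3. Standard facts of causal theory are taken from [18].

## 2 Comparison geometry from the weak energy condition

In three dimensions, the sectional curvature of a spacelike plane with unit normal $e$ equals $G_{ab}e^ae^b$. Condition (1.3) therefore says that *every spacelike plane has sectional curvature at least $-1$*. Letting $e$ approach a null direction $k$ gives the null energy condition, $\mathrm{Ric}(k,k)\ge0$.

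In subsection 2.1 we define angles, and in subsection 2.2 we estimate Jacobi fields. In subsection 2.3 we introduce the matrices that replace the pentagons of [1].

### 2.1 Angles between spacelike directions

Let $U$ be a unit spacelike vector. The plane $U^\perp$ is Lorentzian, and its spacelike vectors form two open cones. The orientations select one of them, which we call the *left cone* $C(U)$. If $\nu\in C(U)$ is a unit vector, its orthogonal complement in $U^\perp$ is timelike. Hence

$$\langle X,X\rangle\le\langle X,\nu\rangle^2\quad\text{for }X\in U^\perp,\qquad\quad |X|\le\langle X,\nu\rangle\quad\text{for }X\in C(U).\tag{2.1}$$

We write $U\prec V$, and say that $V$ is a *left turn* from $U$ through the angle $\theta=\angle(U,V)$, if

$$V=\cos\theta\,U+\sin\theta\,\nu$$

with $0<\theta<\pi$ and $\nu\in C(U)$ a unit vector. This means that $(U,V)$ is a positively oriented basis of a spacelike plane. In particular, $U\prec V$ if and only if $V\prec -U$.

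Suppose that $U\prec V(s)$ and $V'\in C(V)$. We can write $U=\cos\theta\,V-\sin\theta\,\nu$ with $\nu\in C(V)$. Differentiating $\cos\theta=\langle U,V\rangle$ gives $\theta'=\langle\nu,V'\rangle$, so

$$\frac{d}{ds}\angle(U,V(s))\ \ge\ |V'(s)|.\tag{2.2}$$

### 2.2 Jacobi fields

We will use the one-dimensional strong maximum principle [19] in the following form.

> **(H)** If $F\ge0$ obeys $F''\le \text{const}\cdot(F+|F'|)$ on an interval, and $F=F'=0$ at some point, then $F\equiv0$.

**Lemma 1.** *Assume (1.3). Let $\Gamma:[0,f]\to M$ be a unit-speed spacelike geodesic with left cone $C$, and let $J$ be a normal Jacobi field along it. Suppose that:*

*(i) no point of $\Gamma$ is conjugate to $\Gamma(0)$;*

*(ii) $J(0)=0$ and $J(f)\in C$.*

*Then:*

*(1) $J'(0)\in C$, and $J(r)\in C$ for $0<r\le f$.*

*(2) The norm $y=|J|$ obeys $y'(f)\le y(f)\coth f$ and $y(f)\le|J'(0)|\sinh f$.*

*Proof.* (1) Choose parallel null normals $k_\pm$ with $\langle k_+,k_-\rangle=1$, such that $J=J^+k_++J^-k_-$ lies in $C$ exactly when $J^\pm>0$. The Jacobi equation takes the form

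$$(J^\pm)''+Q\,J^\pm=-\mathrm{Ric}(k_\mp,k_\mp)\,J^\mp\tag{2.3}$$

for a smooth function $Q$. For $r\in(0,f]$, let $J_r$ be the solution that vanishes at $0$ and whose components at $r$ are those of $J(f)$. By (i), it exists and depends continuously on $r$. Call $r$ *good* if $J_r'(0)\in C$ and $J_r\in C$ on $(0,r]$.

Small values of $r$ are good, because $J_r$ is then nearly linear. Goodness is an open condition. At a limit of good values both components are nonnegative, so the right side of (2.3) is nonpositive. If the limit were not good, one component would vanish together with its derivative at some point of $[0,r)$. By (H) it would vanish identically, although it is positive at $r$. Thus every $r$ is good, including $r=f$.

(2) By (1), $J$ and $\Gamma'$ span a spacelike plane, so (1.3) gives $\langle J'',J\rangle\le y^2$. Applying (2.1) with $\nu=J/y$ gives $\langle J',J'\rangle\le (y')^2$. Therefore

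$$y\,y''=\langle J'',J\rangle+\langle J',J'\rangle-(y')^2\le y^2 .$$

It follows that $y'\sinh r-y\cosh r$ is nonincreasing. It vanishes at $r=0$, which gives the first inequality. It also follows that $y/\sinh r$ is nonincreasing, which gives the second. ∎

### 2.3 The model length of a kinked curve

A piecewise-geodesic curve that turns only to the left determines a *word* $w$, the list of its segment lengths $a_i$ and turning angles $\theta_i\in[0,\pi)$ in order. To these we assign the matrices

$$\mathsf D(a)=\begin{pmatrix}e^{a/2}&0\\0&e^{-a/2}\end{pmatrix},\qquad \mathsf R(\theta)=\begin{pmatrix}\cos\frac\theta2&-\sin\frac\theta2\\ \sin\frac\theta2&\cos\frac\theta2\end{pmatrix},$$

which represent translations and rotations of the hyperbolic plane. Apply them in order to the vector $(u,v)=(1,0)$. We define $Z(w)$ to be the final value of $u$ if $u$ stays positive throughout, and zero otherwise.

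While $u>0$, the ratio $t=v/u$ is nonnegative, and the matrices act by

$$\begin{aligned}\mathsf D(a)&:\ (u,t)\mapsto\big(e^{a/2}u,\ e^{-a}t\big),\\ \mathsf R(\theta)&:\ (u,t)\mapsto\Big(u\big(\cos\tfrac\theta2-t\sin\tfrac\theta2\big),\ \tan\big(\arctan t+\tfrac\theta2\big)\Big).\end{aligned}\tag{2.4}$$

We need three properties of $Z$.

**(Z1)** $Z(w)\le\prod e^{a_i/2}\prod\cos(\theta_i/2)$. This follows from (2.4) and $t\ge0$.

**(Z2)** Lowering $u$ or raising $t$ at an intermediate stage cannot increase $Z$, because both maps in (2.4) preserve this ordering. In particular, increasing an angle cannot increase $Z$, and $Z(ww')\le Z(w)Z(w')$.

**(Z3)** $Z$ is unchanged when the word is reversed. To see this, follow the polar angle $\vartheta$ of $(u,v)$ continuously. Rotations increase it and translations preserve each quadrant, so $Z>0$ exactly when its final value is below $\pi/2$. That value is continuous and increasing in each $\theta_i$. Hence $Z>0$ exactly when the upper-left entry of the matrix product stays positive as the angles are scaled up from zero, and $Z$ then equals this entry. The entry is invariant under reversal, because transposition followed by conjugation with $\mathrm{diag}(1,-1)$ fixes every factor and reverses their order.

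We define the *model length* of a curve $\eta$ with word $w$ by

$$\mathcal L(\eta)=2\log Z(w)\quad\text{for an arc},\qquad \mathcal L(\eta)=\lim_{m\to\infty}\frac2m\log Z(w^m)\quad\text{for a loop},$$

allowing the value $-\infty$. By the submultiplicativity in (Z2), the limit exists and does not depend on where the loop is started. Property (Z1) gives

$$\mathcal L(\eta)\ \le\ |\eta|+2\sum_i\log\cos\frac{\theta_i}2 .\tag{2.5}$$

Each right angle contributes $-\log 2$ to the right side.

## 3 Lower bounds in dynamical spacetimes

In subsection 3.1 we state our assumptions and the theorem. In subsection 3.2 we estimate the effect of removing one kink. In subsection 3.3 we give the general proof.

### 3.1 Assumptions

As usual, we regulate lengths by anchoring the curves at common points on a cutoff surface. We make the following assumptions for $A$, and the same ones for $B$.

**(i) Nesting.** Some smooth spacelike Cauchy slice contains both $\xi_A$ and $\gamma_A$, with $\gamma_A$ on the $A$ side of $\xi_A$. Apart from shared components, the two curves meet only at anchor points. They meet there at angles at most $\delta$, where $\delta\to0$ as the cutoff is removed. We write $\Omega$ for the compact region of the slice between them.

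**(ii) Maximin.** On some Cauchy slice, $\gamma_A$ is the shortest curve homologous to $A$.

**(iii) No access to singularities.** The domain of dependence $D(\Omega)$ is compact. More generally, it is enough that $\Omega$ lie strictly between two level sets of a time function that cut off a compact part of $D(\Omega)$, with the later one strictly contracting and the earlier one strictly expanding in every direction. In either case we call the compact set $K$.

Assumptions (i) and (ii) are the standard properties of extremal surfaces obtained from Wall's maximin construction [20]. The first is entanglement wedge nesting for $A\subset AB$ and $A\subset AA^*$, together with the fact that extremal curves meet the conformal boundary orthogonally. A compactness condition like (iii) is also assumed in [17]. For time-symmetric states it can be dropped (subsection 4.2).

We use (ii) only through the following consequence [20], which is also the basis of appendix A of [1]. Let $\xi$ be an acausal curve homologous to $A$, with $\gamma_A$ on its $A$ side, whose light-sheets toward $A$ do not expand. These light-sheets cut the slice of (ii) in a curve homologous to $A$ and no longer than $\xi$. Hence

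$$|\gamma_A|\le|\xi|.\tag{3.1}$$

**Theorem 2.** *In an asymptotically AdS$_3$ spacetime obeying the weak energy condition (1.3), inequality (1.2) holds for all regions $A$ and $B$ satisfying (i)–(iii).*

### 3.2 A single kink

A *hinge* is a pair of spacelike geodesic segments $[p,x]$ and $[x,q]$, of lengths $a$ and $b$, with a left turn through an angle $\theta$ at $x$. Let $z(s)$, for $0\le s\le b$, parametrize $[x,q]$ by arclength.

**Lemma 3.** *Assume (1.3). Let $\Gamma_s$ be a smooth family of spacelike geodesics from $p$ to $z(s)$, with $\Gamma_0=[p,x]$. Write $f(s)$ for the length of $\Gamma_s$, and $U_0(s)$ and $U_1(s)$ for its initial and final unit tangents. Suppose that:*

*(i) no point of $\Gamma_s$ is conjugate to $p$;*

*(ii) $U_1(s)\prec z'(s)$, with angle $\alpha(s)$.*

*Define $\varphi(s)=\int_0^s \sin\alpha/\sinh f$. Then:*

*(1) $f'=\cos\alpha$, and $\kappa\equiv\alpha'+\coth f\,\sin\alpha$ is nonnegative.*

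*(2) $U_0'\in C(U_0)$ and $|U_0'|\ge\varphi'$.*

*(3) $\cosh f(b)\le\cosh a\cosh b+\sinh a\sinh b\cos\theta$.*

*Proof.* Let $J$ be the normal part of the variation field along $\Gamma_s$. It vanishes at $p$. At the other end it is the normal part of $z'$, which lies in the left cone and has norm $\sin\alpha$. So lemma 1 applies.

The first variation formula gives $f'=\langle U_1,z'\rangle=\cos\alpha$. Since $z$ is a geodesic,

$$-\alpha'\sin\alpha=f''=\langle J'(f),J(f)\rangle=y\,y'\le\coth f\,\sin^2\alpha .$$

This proves (1). Claim (2) follows from lemma 1, because $U_0'=J'(0)$.

By (1), $(\cosh f)''=\cosh f-\kappa\sinh f\sin\alpha\le\cosh f$. Integrating this inequality with $f(0)=a$ and $\alpha(0)=\theta$ gives (3). ∎

For a right angle, (3) reads $\cosh f\le\cosh a\cosh b$. When both sides are long, the chord is therefore shorter than the hinge by at least $\log 2-o(1)$. This is the saving we want. However, long chords can have conjugate points, and need not exist at all. We will obtain the same total saving from many short chords.

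### 3.3 The general proof

Enlarge $\Omega$ within its slice by adding an open collar along each boundary circle, and let $M$ be the domain of dependence of the result. This is a globally hyperbolic spacetime containing $K$. We write it as $\mathbb R\times S$, with timelike $\mathbb R$-lines and spacelike Cauchy level sets [21], and let $\pi$ be the projection onto $S$.

A *convex polygon* is a compact, embedded, oriented curve $P\subset M$ without endpoints, possibly disconnected, such that:

- $P$ is acausal and consists of finitely many spacelike geodesic segments;
- $\pi(P)$ bounds a compact region lying to its left;
- $P$ turns left at every kink.

An *edge* of $P$ is a maximal arc with no kink in its interior. The *wedge* $W(P)$ is the open set of points that project into the region bounded by $\pi(P)$ and are causally related to no point of $P$.

The boundary $\partial\Omega$ is a convex polygon. Its interior angles are $\pi/2$ at the kinks of $\xi_A$ and at most $\delta$ at the anchors. A kinked loop of $\xi_A$ cannot be the entire boundary of a component of $\Omega$. If it were, we could reassign that component to the $B$ side and obtain a shorter cross-section.

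Lemma 6 below shows that the kinked components $\eta$ of $\xi_A$ can be shortened, one after another, to approximately their model lengths, while the polygon remains convex and inside $D(\Omega)$. The shortened curve is still acausal and homologous to $A$. Its null expansions vanish along the edges, and no light-sheet generator leaves a kink toward $A$ (appendix A.1). So (3.1) applies to it, and the estimates in lemma 6 give

$$|\gamma_A|\ \le\sum_{\text{loops }\eta\subset\xi_A}\mathcal L(\eta)\ +\sum_{\text{arcs }\eta\subset\xi_A}\max\big\{0,\ \mathcal L(\eta)-2\log(1-\sin\delta)\big\}.\tag{3.2}$$

Components without kinks are left alone, and have $\mathcal L(\eta)=|\eta|$.

By (2.5), we may replace each $\mathcal L(\eta)$ in (3.2) by $|\eta|$ minus $\log 2$ times the number of its kinks. As the cutoff is removed, the arcs become arbitrarily long and $\delta\to0$. We conclude that

$$|\xi_A|-|\gamma_A|\ \ge\ n\log2 .$$

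The same holds for $B$, and (1.1) then gives theorem 2.

It remains to construct the shortening, which we do in three lemmas. The first says that a short hinge can always be replaced by a chord. The second says that doing so does not increase the model length. The third iterates this operation.

**Lemma 4.** *There is an $\epsilon>0$, depending only on $M$ and $K$, with the following property. Let $[p,x]$ and $[x,y]$ be consecutive geodesic segments of a convex polygon $P\subset K$, and let $q$ be the midpoint of $[x,y]$. Suppose that:*

*(i) both segments have length at most $\epsilon$, and $[p,x]$ is one half of an acausal geodesic segment contained in $K$;*

*(ii) $x$ is a kink, and its component of $P$ has another kink outside $[p,x]\cup[x,q]$.*

*Then:*

*(1) The hinge $[p,x]\cup[x,q]$ has a family of chords $\Gamma_s\subset\overline{W(P)}$ satisfying the hypotheses of lemma 3.*

*(2) Replacing the hinge by $\Gamma_b$ gives a convex polygon $P'$ with kinks at $p$ and $q$, and $W(P')\subset W(P)$.*

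*(3) The turning angle at $p$ increases by at least $\varphi(b)$.*

The proof is in appendix A. It needs some care, because a segment of small length may be nearly null and so need not lie in a small neighborhood.

We call the passage from $P$ to $P'$ a *cut*. By reversing the orientations of both $M$ and $P$, we can also cut in the opposite direction along the curve.

Polygons obtained from $\partial\Omega$ by cuts stay in $K$. They lie in $D(\Omega)$ by (1) and (2). If barrier slices are used, a family $\Gamma_s$ cannot touch one for a first time. At such a contact with the later slice, the time function would have a local maximum along a geodesic, whereas strict contraction makes its second derivative positive. The earlier slice is treated in the same way.

When an arc of $P$ is cut repeatedly with its endpoints held fixed, the turning angles of $P$ at those endpoints grow. We include the total increase at each end as the first or last angle in the word of the arc.

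**Lemma 5.** *A cut does not increase the model length of the arc or loop on which it is made.*

*Proof.* By (Z3), we may read the word in the direction from $p$ to $q$. For a loop, we start outside the hinge and treat the copies of the hinge in $w^m$ one at a time.

Let $\psi_0$ be the vector obtained just after the old rotation at $p$. The old word continues with $\mathsf D(b)\mathsf R(\theta)\mathsf D(a)$. The new word continues with $\mathsf R(\alpha(b))\mathsf D(f(b))\mathsf R(\beta)$, where $\beta\ge\varphi(b)$. By (Z2), it is enough to treat $\beta=\varphi(b)$, and we may assume that this word has $Z>0$.

Consider

$$\psi(s)=\mathsf R(\alpha(s))\,\mathsf D(f(s))\,\mathsf R(\varphi(s))\,\psi_0 .$$

Geometrically, this is Alexandrov's development of $[x,q]$ into the hyperbolic plane. Differentiating the three factors gives

$$\begin{aligned}2\psi'=\Big[\,&(\alpha'+\varphi'\cosh f)\begin{pmatrix}0&-1\\1&0\end{pmatrix}+(f'\cos\alpha+\varphi'\sinh f\sin\alpha)\begin{pmatrix}1&0\\0&-1\end{pmatrix}\\&+(f'\sin\alpha-\varphi'\sinh f\cos\alpha)\begin{pmatrix}0&1\\1&0\end{pmatrix}\Big]\psi .\end{aligned}$$

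By lemma 3, the three coefficients are $\kappa$, $1$ and $0$. Thus

$$\psi'=\frac12\begin{pmatrix}1&-\kappa\\ \kappa&-1\end{pmatrix}\psi,\qquad\kappa\ge0 .\tag{3.3}$$

The polar angle of $\psi(s)$, followed continuously through the three factors, is nonnegative and obeys $2\vartheta'=\kappa-\sin2\vartheta$. Once it reaches $\pi/2$, it cannot return below that value. It is below $\pi/2$ at $s=b$ because $Z>0$, so $u>0$ and $t\ge0$ for all $s$. Equation (3.3) now gives

$$u'=\tfrac12(1-\kappa t)\,u\le\tfrac12u,\qquad t'=-t+\tfrac12\kappa(1+t^2)\ge-t .$$

Hence $u(b)\le e^{b/2}u(0)$ and $t(b)\ge e^{-b}t(0)$. The right sides are the values produced by the old word, since $\psi(0)=\mathsf R(\theta)\mathsf D(a)\psi_0$. The lemma follows from (Z2). ∎

**Lemma 6.** *Let $P$ be $\partial\Omega$ or a polygon obtained from it by cuts. Let $\eta\subset P$ be either:*

*(i) a loop with at least two kinks, which is not the only boundary circle of the connected region on its left; or*

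*(ii) an arc joining two distinct kinks of $P$ whose interior angles are at most $\delta<\pi/2$.*

*Then repeated cuts replace $\eta$ by curves $\eta_j$, with the same endpoints if it has any, whose lengths decrease to a limit $L_\infty$ obeying, respectively:*

*(1) $L_\infty\le\mathcal L(\eta)$;*

*(2) $L_\infty\le\max\{0,\ \mathcal L(\eta)-2\log(1-\sin\delta)\}$.*

*Proof.* **The process.** Place marks on $\eta$, including its kinks and endpoints, dividing it into at least three segments of length at most $\epsilon$. Bisect one segment with a further mark and declare one of the halves *active*. On a loop we take the later half. On an arc we bisect the first segment and take the half containing the endpoint. Let $N$ be the resulting number of segments.

A step goes as follows. Let $[p,x]$ be the active segment, $[x,y]$ the next segment, and $q$ its midpoint. If $x$ is a kink, cut it; otherwise leave the curve unchanged. Then erase the mark $x$, mark $q$, and make $[q,y]$ active. On a loop we keep going around. On an arc we reverse direction whenever $y$ is an endpoint.

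Write $h_j$, $a_j$ and $f_j$ for the lengths of $[p,x]$, $[x,y]$ and the new segment $[p,q]$ at step $j$. By lemma 3,

$$f_j\le h_j+a_j/2,\qquad h_{j+1}=a_j/2 .$$

So the total length does not increase, the active segment has length at most $\epsilon/2$, and all segments have length at most $\epsilon$. The active segment is always half of an earlier segment. Thus hypothesis (i) of lemma 4 holds at every step.

Hypothesis (ii) holds on an arc because the hinge contains at most one endpoint. On a loop it holds at the first cut, because $p$ is not yet a kink. From then on there are at least three kinks, of which the hinge contains at most two.

**The angles tend to zero.** Let $E_j$ be $2h_j^2$ plus the sum of the squared lengths of the inactive segments. Then

$$E_j-E_{j+1}=(h_j-a_j/2)^2+\big[(h_j+a_j/2)^2-f_j^2\big].$$

Both terms are nonnegative and $E_j\ge0$, so both tend to zero. Hence $h_{j+1}-h_j\to0$ and $f_j-2h_j\to0$. Every segment is renewed within $2N$ steps, so every inactive segment has length $2h_j+o(1)$. It follows that $h_j\to h_\infty=L_\infty/(2N-1)$.

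For a loop, appendix A.4 shows that $L_\infty>0$. For an arc, there is nothing to prove if $L_\infty=0$. So we may assume $h_\infty>0$.

The two sides of the hinge now tend to $h_\infty$, and its chord tends to $2h_\infty$. By lemma 3(3), the angle removed at step $j$ tends to zero. Every mark other than an endpoint is erased within $2N$ steps, and its angle does not decrease before then. Therefore all turning angles of $\eta_j$, other than those at its endpoints, tend to zero.

**Comparison with the model length.** For an arc, the first and last angles in the word of $\eta_j$ are less than $\delta$. This is because the turning angles of $P$ at the endpoints were at least $\pi-\delta$, and they remain below $\pi$.

For large $j$, we have $t\le1$ throughout the word of $\eta_j$ or its powers. Indeed, this holds after the initial rotation. Each segment then reduces $t$ to at most $e^{-h_\infty/2}$, and the small rotation that follows leaves it below $1$. By (2.4), each rotation applied with $t\le1$ multiplies $u$ by at least

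$$\cos\tfrac\theta2-\sin\tfrac\theta2=\sqrt{1-\sin\theta}.$$

This includes the final rotation of an arc, after which $t$ is no longer needed. Combining this estimate with lemma 5 gives

$$\mathcal L(\eta)\ \ge\ \mathcal L(\eta_j)\ \ge\ |\eta_j|+\sum_i\log(1-\sin\theta_i).$$

The sum has at most $N+1$ terms. All of them tend to zero except the two end terms of an arc, and each of those is at least $\log(1-\sin\delta)$. Letting $j\to\infty$ proves the lemma. ∎

## 4 Refinements and limitations

Subsection 4.1 applies (3.2) to two intervals. Subsection 4.2 simplifies the hypotheses for time-symmetric states. Subsection 4.3 examines the role of the energy condition.

### 4.1 Two intervals

Suppose that $\sigma$ is a single segment joining two different boundary-anchored components of $\gamma_{AB}$, as in the usual connected phase of two intervals. The only kinked component of $\xi_A$ is then an arc $\eta$ with word $(r_1,\frac\pi2,|\sigma|,\frac\pi2,r_2)$. Multiplying the matrices gives

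$$Z=e^{(r_1+r_2)/2}\sinh\frac{|\sigma|}2,\qquad |\eta|-\mathcal L(\eta)=|\sigma|-2\log\sinh\frac{|\sigma|}{2}.$$

The same holds for $\xi_B$. We insert this in (3.2) and (1.1), remove the cutoff, and use $|\sigma|=2G_NS_R$. The result is $G_NI\le\log\sinh(G_NS_R)$, which is (1.4). Equivalently,

$$S_R-I\ \ge\ \frac{2c}3\Big[\log2-\log\big(1-e^{-3S_R/c}\big)\Big].\tag{4.1}$$

This is strictly stronger than (1.2) with $n=2$.

For equal-time vacuum intervals with cross-ratio $\chi>1/2$, the known values [2] are

$$I=\frac c3\log\frac\chi{1-\chi},\qquad S_R=\frac c3\log\frac{1+\sqrt\chi}{1-\sqrt\chi}.$$

These saturate (1.4) for every such $\chi$. So among the configurations considered here, the vacuum has the least reflected entropy at given mutual information. Since $I\ge0$, all of them have $S_R\ge\frac{2c}3\log(1+\sqrt2)$.

### 4.2 Time-symmetric states

Suppose that the entropies are computed by minimal curves on a time-symmetric slice with metric $h$. Then (1.2) and (1.4) hold *provided only that the matter energy density on that slice is nonnegative*. By the Hamiltonian constraint, this means that the Gaussian curvature obeys $\mathcal K\ge-1$.

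To prove this, embed the slice in the auxiliary spacetime

$$ds^2=-d\tau^2+\cos^2\!\tau\;h .$$

Its matter is pressureless dust with density $(\mathcal K+1)/(8\pi G_N\cos^2\tau)$, so (1.3) holds. Assumption (i) is the usual nesting of minimal curves. The slices with $\tau>0$ contract strictly and those with $\tau<0$ expand strictly, which gives (iii).

For the same reason, $\tau$ has no positive maximum or negative minimum in the interior of a geodesic. All the chords therefore lie on $\tau=0$. Inequality (3.1) is then just the minimality of $\gamma_A$, and the proof of section 3 applies.

### 4.3 The null energy condition

The proof never used the fact that the length in (1.3) is the asymptotic AdS radius. If $G_{ab}e^ae^b\ge-1/\ell_*^2$ for some $\ell_*$, then our inequalities hold with $\ell_*$ in place of $\ell$. For example, consider minimally coupled scalars whose potential, including the cosmological constant, is bounded below by $V_{\min}<0$. We may then take $\ell_*^{-2}=-8\pi G_NV_{\min}$.

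This replacement cannot be avoided. Consider the domain wall

$$ds^2=d\rho^2+e^{2\omega(\rho)}(-d\tau^2+dx^2),$$

which obeys the null energy condition when $\omega''\le0$ [22]. Choose a concave $\omega$ with $\omega=\rho/\ell_*$ for $\rho\le0$ and $\omega'=1/\ell$ at large $\rho$, where $\ell_*<\ell$. Place the cutoff at $\rho=\rho_c$.

An equal-time geodesic that turns around at $\rho_0$ has conserved momentum $k=e^{\omega(\rho_0)}$. Since $\omega'\ge1/\ell$, its width $X$ is at most $2\ell/k$, so $k\to0$ as $X\to\infty$. Each of its two legs in $\rho>0$ then has width $O(k)$ and length $\rho_c+O(k^2)$. The remainder is a hyperbolic geodesic. Hence

$$|\gamma|=2\rho_c+2\ell_*\log\frac X{\ell_*}+o(1),\qquad \rho_0=-\ell_*\log\frac X{2\ell_*}+o(1).$$

Take $A=[-X,0]$ and $B=[0,X]$, for which $n=1$. The radial line at $x=0$ is an extremal cross-section of length $\rho_c+\ell_*\log(X/\ell_*)+o(1)$. Therefore

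$$S_R-I\ \le\ \frac{\log(2)\,\ell_*}{2G_N}+o(1)\qquad\text{as }X\to\infty .$$

This violates (1.2), by an arbitrarily large factor if $\ell_*/\ell$ is small. The same spacetime obeys $G_{ab}e^ae^b\ge-(\omega')^2\ge-1/\ell_*^2$, so it also shows that the bound with $\ell_*$ is sharp.

## 5 Discussion

We have extended the bound of [1] to time-dependent spacetimes with classical matter, and sharpened it for two intervals. Of the two energy conditions suggested in [1], the weak one is sufficient under assumptions (i)–(iii), and the null one is not.

### 5.1 Further generalizations

Our argument does not treat singularities in $D(\Omega)$ that are not shielded by barrier slices. Compactness is needed for the uniform step size in lemma 4 and for the lower bound on the length of a loop, and we do not know whether it can be removed.

Quantum matter violates (1.3) and is also not covered. Nor do we address the higher-dimensional inequality proposed in [1], since both the chords and the model length rely on extremal surfaces being curves.

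### 5.2 Other junctions

Lemma 6 allows arbitrary turning angles, and a kink of angle $\theta$ contributes at least $-2\log\cos(\theta/2)$. At a trivalent junction of a minimal network, each adjacent region has $\theta=\pi/3$, and the contribution is $\log(4/3)$. This is the constant found for the multi-entropy on hyperbolic slices in [10]. The covariant prescription for the multi-entropy is not settled [9], but lemma 6 applies to any prescription whose regions are bounded by convex polygons satisfying (i)–(iii).

## A Causal properties of convex polygons

### A.1 Light-sheets

Let $P$ be a convex polygon. Let $z\in J^+(P)\setminus(P\cup I^+(P))$ project to the left of $P$. Then $z$ is joined to $P$ by a null geodesic $\lambda$. We claim that $\lambda$ leaves $P$ from a point that is not a kink, along the left-pointing null normal.

A point projecting onto $\pi(P)$ lies on $P$ or is timelike related to it. Since $P$ is acausal and $z\notin I^+(P)$, the projection of $\lambda$ never returns to $\pi(P)$. So its initial tangent $k$ points to the left. We also have $\langle k,V\rangle\le0$ for both directions $V$ in which $P$ leaves the starting point, since otherwise $\lambda$ would enter $I^+(P)$. Away from kinks, this says that $k$ is normal to $P$.

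At a kink, a left-pointing $k$ has the form $\mu_1V_1+\mu_2V_2+e$, with $\mu_i\ge0$ and $e$ future timelike. This gives $\langle k,k\rangle<0$, a contradiction. The claim follows, and so does its time reverse.

The left-pointing null normals of an edge generate its two *light-sheets*. Their expansion starts at zero, so by the Raychaudhuri equation it is nonpositive up to the first focal point.

### A.2 Existence of chords

**Lemma 7.** *For sufficiently small $\epsilon$, every hinge as in lemma 4 has a smooth family of geodesics $\Gamma_s$ from $p$ to $z(s)$, with $\Gamma_0=[p,x]$, each of which is spacelike, embedded, acausal and free of conjugate points.*

*Proof.* Suppose there is a sequence of counterexamples with $\epsilon\to0$. Parametrize all segments affinely on $[0,1]$.

The velocities of $[p,x]$ and $[x,y]$ are bounded in an auxiliary Riemannian metric. Otherwise, after rescaling, a subsequence would converge to an inextendible null ray contained in $K$, which global hyperbolicity forbids. Passing to a subsequence, the two segments and the double of the first converge to null or constant geodesics. Since timelike separation is an open condition, the limit of $[p,x]\cup[x,y]$ is achronal, and so is the limit of the doubled segment.

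The two velocities at $x$ span a spacelike plane, so their inner product is at most $\epsilon^2$ in absolute value. Their limits are orthogonal null or zero vectors, and are therefore parallel. So the limit of $[p,x]\cup[x,y]$ lies on a single null geodesic.

Let $\lambda$ be the limit of the hinge $[p,x]\cup[x,q]$. Either $\lambda$ is a point, or it is a proper subsegment of an achronal null segment. For the larger segment we take the double of $[p,x]$ if the limiting $q$ lies in $[p,x]$, and $[p,x]\cup[x,y]$ otherwise.

It follows that $\lambda$ contains no pair of conjugate points, and that every causal curve between two of its points runs along it. A failure of either property would give a timelike curve between points of the larger segment.

Let $\mathcal V\subset TM$ be the compact set of initial velocities of subsegments of $\lambda$, including constant ones. The map $(m,v)\mapsto(m,\exp_mv)$ is injective and nonsingular on $\mathcal V$. It therefore maps a neighborhood $\mathcal U$ of $\mathcal V$ diffeomorphically onto a neighborhood of $\lambda\times\lambda$.

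Far enough along the sequence, the inverse of this map defines the family $\Gamma_s$, with $\Gamma_0=[p,x]$. All subsegments of $\Gamma_s$ have velocities in $\mathcal U$, so there are no conjugate points. Each $\Gamma_s$ is spacelike, because its endpoints are distinct points of the acausal curve $P$.

Finally, suppose that along a subsequence two points of some $\Gamma_s$, at different parameter values, coincide or are causally related. Join them by a constant or causal geodesic. By global hyperbolicity, these geodesics subconverge to a constant or causal geodesic between points of $\lambda$. Their velocities thus eventually lie in $\mathcal U$. By injectivity, they then equal the corresponding spacelike subsegments of $\Gamma_s$, which is a contradiction. ∎

### A.3 Chords stay inside the wedge

Let $V$ be a unit spacelike vector at a point of $P$. We say that $V$ points *strictly inward* if $T\prec V$ for each of the one or two unit tangents $T$ of $P$ there. These directions form the interior of the tangent cone of $W(P)$. The boundary of that cone consists of directions tangent to the light-sheets of the adjacent edges.

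**Lemma 8.** *Let $\Gamma\subset\overline{W(P)}$ be a spacelike geodesic segment whose endpoints lie on $P$ but not on a common edge. Then the interior of $\Gamma$ lies in $W(P)$, and $\Gamma$ leaves each endpoint strictly inward.*

*Proof.* The closed tangent cone of $W(P)$ contains no line at a kink, and only the tangent line at other points of $P$. If the interior of $\Gamma$ met $P$, then $\Gamma$ would run along an edge and could not continue past its ends. This contradicts the hypothesis, so the interior of $\Gamma$ misses $P$.

Suppose next that an interior point $z$ lies on $\partial W(P)$, say in $J^+(P)$. By appendix A.1, it is reached by a generator $\lambda$ of a light-sheet $\mathcal N$. Since $\Gamma$ avoids $I^+(P)$, the geodesic $\lambda$ is normal to $\Gamma$. So $\lambda$ also generates a past-directed null hypersurface $\mathcal N'$ leaving $\Gamma$.

Neither hypersurface has a focal point in the interior of $\lambda$, since otherwise $\Gamma$ would meet $I^+(P)$. Near an interior point of $\lambda$ both are therefore smooth. Because $\mathcal N'$ avoids $I^+(P)$, the sheet $\mathcal N$ lies to its future side. The future-directed expansion is nonpositive on $\mathcal N$, and it is nonnegative on $\mathcal N'$ because $\Gamma$ is a geodesic.

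Galloway's maximum principle [23, theorem 3.4] states that two touching null hypersurfaces coincide locally if the future one has nonpositive expansion and the past one has nonnegative expansion. So the generators of $\mathcal N'$ near $\lambda$ are also generators of $\mathcal N$, and they reach $P$.

The set of interior points of $\Gamma$ whose $\mathcal N'$-generator reaches $P$ is thus open. It is closed by global hyperbolicity, so it is the whole interior. The feet of these generators trace a continuous path in $P$ that avoids the kinks. Since $P$ is acausal, this path tends to the two endpoints of $\Gamma$. The endpoints then lie on a common edge, which is a contradiction.

Finally, suppose that $\Gamma$ leaves an endpoint tangent to a light-sheet $\mathcal N$, say a future one. We have already excluded tangency to the edge itself. Let $F$ be a local defining function for $\mathcal N$, positive on its past side. Along $\Gamma$ we have $F\ge0$, with $F=F'=0$ at the endpoint.

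Nonpositive expansion means that $\nabla^2F(X,X)\le0$ for $X$ tangent to $\mathcal N$. The tangent of $\Gamma$ is within $O(F+|F'|)$ of such a vector. Hence

$$F''=\nabla^2F(\Gamma',\Gamma')\le\text{const}\cdot(F+|F'|).$$

By (H), an initial piece of $\Gamma$ lies in $\mathcal N$. We have just shown that this is impossible. ∎

*Proof of lemma 4.* Take the family given by lemma 7. We claim that the conclusion of lemma 8 holds for $\Gamma_s$ whenever $0<s\le b$.

Along $\Gamma_0$, lemma 1 shows that the normal variation field lies in the left cone, as does its derivative at $p$. For small $s$, the chord $\Gamma_s$ is therefore displaced strictly to the left of the geodesic through $[p,x]$. It also points strictly inward relative to any other edges at its endpoints, because the turns there are strict left turns. So the claim holds for small $s$, and it is an open condition.

If the claim holds on $(0,s)$, then $\Gamma_s\subset\overline{W(P)}$. By hypothesis (ii), both arcs of $P$ from $p$ to $z(s)$ contain a kink in their interior. Lemma 8 then gives the claim at $s$, and hence for all $s$. At $z(s)$ the claim says that $z'\prec-U_1$, which is equivalent to $U_1\prec z'$. This proves (1).

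The curve $P'$ is embedded and acausal, because $\Gamma_b$ has these properties and its interior lies in $W(P)$. It turns left at $p$ and $q$. The projection of $\Gamma_b$ cuts a disk off the region bounded by $\pi(P)$, so $P'$ is a convex polygon.

Suppose that a point of $W(P')$ lay in the causal future of a point $m$ of the removed hinge. The connecting causal curve would pass over $\pi(P')$ at a point outside $J^+(P')$, which must then lie in $I^-(P')$. This gives $m\in I^-(P')$, contradicting $P'\subset\overline{W(P)}$. The same argument applies to the past, so $W(P')\subset W(P)$. This proves (2).

If $T$ is the incoming tangent of $P$ at $p$, then $T\prec U_0(s)$ for $s>0$. By (2.2) and lemma 3(2), the angle $\angle(T,U_0(s))$ grows at least as fast as $\varphi(s)$. This proves (3). ∎

### A.4 Loops do not collapse

Let $\eta_j$ be the loops in case (i) of lemma 6. Identify $S$ with a level set lying to the past of $K$. Each $\pi(\eta_j)$ is isotopic to a fixed boundary circle of $\Omega$. It separates the collar end attached to that circle from the other ends of its component of $S$. By hypothesis there is at least one other end, and it lies on the left.

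Fix a smooth strip in $S$, made of disjoint curves labeled by $[0,1]$, running from that other end to the collar end. The compact set $J^-(\eta_j)\cap S$ contains $\pi(\eta_j)$ in its interior. So each curve of the strip first meets this set at a boundary point lying to the left of $\eta_j$.

By the argument of appendix A.1, these boundary points are reached by past light-sheet generators from the edges of $\eta_j$, with no earlier focal points. The light-sheets do not expand, so the set of such points has length at most $|\eta_j|$.

This set lies in the fixed compact set $J^-(K)\cap S$, where the label is a Lipschitz function, and it contains a point with every label. Its length is therefore bounded below by a positive constant independent of $j$. Hence $L_\infty>0$.
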